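\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ent}{\mathsf H}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\dv}{div}

\title{The minimax rate of $k$-means via chaining and codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For distributions on the unit ball of a Hilbert space, the smallest excess $k$-means cost that can be
guaranteed from $n$ independent samples is $\Theta(\min\{1,\sqrt{k\log k/n}\})$. This improves the
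$\Omega(\sqrt{k/n})$ lower bound of Bartlett, Linder, and Lugosi (1998), and shows that the upper
bound of Cohen-Addad, Lattanzi, and Schwiegelshohn (2025) is optimal. The same rate holds uniformly
over all choices of centers, as a consequence of a sharp chaining bound for maxima of $k$ affine functions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $P$ be a probability measure on the unit ball $B$ of $\ell_2$. The \emph{$k$-means cost} of a
list of centers $c=(c_1,\dots,c_k)$ is
\[
   R_P(c):=\E_{x\sim P}\min_{j\in[k]}\|x-c_j\|^2,
\]
and we write $R_P^*:=\inf_c R_P(c)$. Projecting the centers onto $B$ cannot increase the cost, so we
always take $c\in B^k$.

In clustering and in vector quantization, the centers have to be chosen from independent samples
$x_1,\dots,x_n\sim P$. If $P_n$ denotes the empirical measure, the price of not knowing $P$ is measured by
\[
   \cE(k,n):=\inf_{\hat c}\sup_P\ \bigl(\E R_P(\hat c)-R_P^*\bigr),
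   \qquad
   \cU(k,n):=\sup_P\ \E\sup_{c\in B^k}|R_P(c)-R_{P_n}(c)|,
\]
where the infimum is over all estimators $\hat c=\hat c(x_1,\dots,x_n)$. Minimizing the empirical
cost shows that $\cE\le2\,\cU$.

Bartlett, Linder, and Lugosi \cite{BLL98} proved that $\cE(k,n)\gtrsim\sqrt{k/n}$ for $n\gtrsim k$, and
a series of upper bounds has approached this value. Biau, Devroye, and Lugosi \cite{BDL08} obtained
$O(k/\sqrt n)$. Fefferman, Mitter, and Narayanan \cite{FMN16} reached $\sqrt{k/n}$ up to powers of
$\log n$ (see also \cite{FR19}), and Appert and Catoni \cite{AC21} reduced the loss to
$\sqrt{\log k}\,\log(n/k)$. Cohen-Addad, Lattanzi, and Schwiegelshohn \cite{CLS25} then proved that
$\cE(k,n)\lesssim\sqrt{k\log k/n}$. To our knowledge, the order of the lower bound has not been
improved since \cite{BLL98}, and it has remained open whether the last logarithm can be removed.
We show that it cannot, for any estimator and any sample size.

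\begin{theorem}\label{thm:main}
For all $k\ge2$ and $n\ge1$,
\[
   \cE(k,n)\asymp\cU(k,n)\asymp\min\left\{1,\sqrt{\frac{k\log k}{n}}\right\}.
\]
The lower bound holds for distributions supported on a known set of $O(k\log k)$ points.
\end{theorem}

The upper bound on $\cE$ is the result of \cite{CLS25}. We obtain it, along with the bound on $\cU$,
from a more general inequality. Its proof adapts the growth functional method that Lee
\cite{Lee23} used for hypergraph sparsification.

\begin{theorem}\label{thm:max}
For $k\ge2$, any $x_1,\dots,x_n\in\R^d$, and any real numbers $b_{ij}$,
\[
   \E\sup_{\sum_j\|w_j\|^2\le1}\ \sum_{i=1}^n\e_i\max_{j\in[k]}\bigl(\langle w_j,x_i\rangle+b_{ij}\bigr)
   \lesssim\sqrt{\log k}\,\Bigl(\sum_{i=1}^n\|x_i\|^2\Bigr)^{1/2},
\]
where $\e_1,\dots,\e_n$ are independent uniform signs.
\end{theorem}

The lower bound in Theorem~\ref{thm:main} shows that the factor $\sqrt{\log k}$ is optimal. In its
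place, vector contraction \cite{Mau16} gives $\sqrt k$, and covering arguments developed for
multiclass classification give $\log^{3/2}(nk)$ \cite{LDZK19}.

The bound on $\cU$ continues to apply when the centers are restricted to a subset of $B$. Since
Euclidean and $\ell_1$ distances are squares of Hilbertian distances, it also gives the upper bound
$O(\sqrt{k\log k/n})$ for $k$-median in the unit balls of $\ell_2$ and $\ell_1$.

\subsection{Growth functionals and tied clusterings}

Lee bounds Bernoulli sums of squared $\ell_\infty$ norms over the Euclidean ball. Building on
Rudelson \cite{Rud99} and Talagrand \cite{Tal14}, he avoids paying for the whole ball at each
scale of the chaining. Every refinement is instead charged to the growth of one bounded functional,
made of the squared Euclidean norm and a second term that depends on the summands.

We also use two such quantities. The first is the squared norm of the conditional mean of the
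maximizer $(w_1,\dots,w_k)$. It pays for the entropy of our partitions. The second is the information
that has been revealed about the index $j$ attaining each maximum. It pays for the fluctuation of
that maximum, and its total over all scales is at most $\log k$. As a result, any $L$ scales together
cost $O(\sqrt{L+\log k})$. We then split the scales into windows of length $O(\log k)$, and show that
distant windows use orthogonal parts of the spectrum of $\sum_ix_ix_i^*$.

\paragraph{Many optimal clusterings.}
This accounting suggests where to look for an extremal example: both quantities should be spent at a
single scale, of entropy about $k\log k$. (The proof of the lower bound is logically independent of
the chaining.) As in \cite{BLL98}, we perturb a distribution with many exactly optimal clusterings,
so that the estimator must learn which of them the perturbation favors. There the number of
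independent perturbations has order $k$, and we need order $k\log k$.

Unions of $k$ halfspaces can shatter $\Omega(k\log k)$ points \cite{CMK19}, but this is not enough.
The shattering must have constant margin, and it must be performed by \emph{optimal} centers. We
therefore construct a point set whose best clusters, called lines, have $m\asymp\log k$ points each,
with $2^{\Omega(m)}$ lines through each of their points. A random half of the points then still contains
$\Omega(k)$ disjoint lines.

\paragraph{Choosing a good code.}
The points are words of an algebraic geometry code, and the lines are cosets of subspaces $fT$, where
$T$ is a fixed space of $m$ functions and $f$ has the largest possible number of zeros.
Exponentially many such $f$ exist by the argument of Ashikhmin, Barg, and Vl\u adu\c t \cite{ABV01}.
We keep those in one coset of a subcode, as in the locally dense codes of \cite{DMS03}. The main
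difficulty is to exclude better clusters of other shapes. We do this by choosing the evaluation places
at random, a device used for list decoding in \cite{BDGZ24}. It forces any three mutually close words to
be collinear over the function field.

\subsection{Notation}

We write $A\lesssim A'$ if $A\le CA'$ for a universal constant $C$, with subscripts indicating any
parameters on which $C$ may depend. The notation $A\asymp A'$ means that $A\lesssim A'\lesssim A$.
Logarithms are natural unless a base is shown, $[k]:=\{1,\dots,k\}$, and $\|\cdot\|$ is the Euclidean
norm. For a random vector, $\|F\|_{L_2}:=(\E\|F\|^2)^{1/2}$. The Shannon entropy of a partition $\cA$ is
$\Ent(\cA)$. Sums over $y\ne y'$ run over ordered pairs.

\section{Bernoulli sums of maxima}

In this section, random variables and partitions are defined on $\{-1,1\}^n$ with the uniform measure,
and $\e$ is the identity map of this space.

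\subsection{Background on chaining with entropy}

We use the Donsker--Varadhan inequality: for probability measures $\mu,\nu$ on a finite set and any
real function $\phi$,
\begin{equation}\label{eq:dv}
   \E_\mu\phi\le \mathrm{KL}(\mu\,\|\,\nu)+\log\E_\nu e^{\phi}.
\end{equation}
For a random vector $F\in\R^n$ and an integer $h\ge0$, define
\[
   e_h(F):=\min\bigl\{\|F-\E[F\mid\cA]\|_{L_2}:\Ent(\cA)\le2^h\bigr\}.
\]
Note that $e_h(F)\le e_h(F')+\|F-F'\|_{L_2}$. The next lemma is a standard form of Dudley's bound;
compare \cite{AAV18}.

\begin{lemma}\label{lem:dudley}
It holds that $\E\langle\e,F\rangle\lesssim\|F-\E F\|_{L_2}+\sum_{h\ge0}2^{h/2}e_h(F)$.
\end{lemma}

\begin{proof}
If $v$ is the conditional mean of $\e$ on an event of probability $p$, then \eqref{eq:dv} with
$\phi=\langle v,\e\rangle$ gives $\|v\|^2\le\log(1/p)+\|v\|^2/2$. Hence
$\|\E[\e\mid\cB]\|_{L_2}^2\le2\Ent(\cB)$ for every partition $\cB$.

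Let $\cB_h$ be the common refinement of partitions attaining $e_0(F),\dots,e_h(F)$, so that
$\Ent(\cB_h)\le2^{h+1}$. Put $F^{(h)}:=\E[F\mid\cB_h]$ and $F^{(-1)}:=\E F$. Then
\[
   \E\langle\e,F^{(h)}-F^{(h-1)}\rangle
   =\E\bigl\langle\E[\e\mid\cB_h],F^{(h)}-F^{(h-1)}\bigr\rangle
   \le2^{1+h/2}\|F-F^{(h-1)}\|_{L_2}.
\]
The last norm is at most $e_{h-1}(F)$ for $h\ge1$, and $F^{(h)}=F$ once $2^h\ge n$. Sum over $h$.
\end{proof}

\subsection{A growth functional}

For a random vector $W$ in a Euclidean space, consider the functional
\[
   \Gamma(\cA):=\|\E[W\mid\cA]\|_{L_2}^2 .
\]
It increases under refinement and is bounded by $\|W\|_{L_2}^2$. We refine a partition whenever the
growth of $\Gamma$ pays for the added entropy. A related tradeoff between entropy and covariance
appears in \cite{Eld20}.

\begin{lemma}\label{lem:growth}
Given $W$ and a partition $\cA_0$, there are numbers $\sigma_s=2^{-s}\sigma_0>0$ and successive
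refinements $\cA_0,\cA_1,\dots$ with the following properties. Write $\E_s:=\E[\,\cdot\mid\cA_s]$ and
$H_s:=\Ent(\cA_s)-\Ent(\cA_0)$. Then $\E_sW=W$ for all large $s$,
\begin{equation}\label{eq:budget}
   \sum_{s\ge0}\sigma_s^2H_s\le\tfrac43\|W\|_{L_2}^2,
\end{equation}
and, for a universal constant $C$, every $s\ge0$, and every unit vector $u$,
\begin{equation}\label{eq:subg}
   \E_s\exp\left(\frac{\langle u,W-\E_sW\rangle^2}{C\sigma_s^2}\right)\le2 .
\end{equation}
\end{lemma}

\begin{proof}
There are finitely many partitions, so we can take $\sigma_0$ large enough that $\cA_0$ maximizes
$\Gamma-\sigma_0^2\Ent$ among its own refinements. For $s\ge1$, let $\cA_s$ maximize
$\Gamma-\sigma_s^2\Ent$ among the refinements of $\cA_{s-1}$. Comparison with $\cA_{s-1}$ gives
$\sigma_s^2(H_s-H_{s-1})\le\Gamma(\cA_s)-\Gamma(\cA_{s-1})$. Since
$\sum_{s\ge r}\sigma_s^2=\frac43\sigma_r^2$, this implies \eqref{eq:budget}.

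Fix a cell $A\in\cA_s$ and $t>0$, and suppose that the event $\langle u,W-\E_sW\rangle\ge t$ has
conditional probability $p>0$ in $A$. Splitting $A$ according to this event increases $\Gamma$ by at
least $\Pr(A)pt^2$, and increases the entropy by at most $\Pr(A)p\log(e/p)$. Maximality therefore
forces $p\le\exp(1-t^2/\sigma_s^2)$. Integrating this bound for $\pm u$ gives \eqref{eq:subg}.
As the probability space is finite and $\sigma_s\to0$, it also forces $\E_sW=W$ for large $s$.
\end{proof}

\subsection{A bounded range of scales}

Let $W=(w_1,\dots,w_k)$ be a random element of $(\R^d)^k$, let $b_{ij}$ be $\cA_0$-measurable random
variables, and define $F\in\R^n$ by
\[
   F_i:=\max_{j\in[k]}\bigl(\langle w_j,x_i\rangle+b_{ij}\bigr).
\]
A union bound in \eqref{eq:subg} would bound the conditional variance of $F_i$ by
$O(\sigma_s^2\|x_i\|^2\log k)$ at each scale. The point of the next lemma is that $\log k$ is paid only once.

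\begin{lemma}\label{lem:window}
Let $I$ be a finite set of integers $h\ge0$, each satisfying $\Ent(\cA_0)\le2^{h-1}$. Then
\[
   \sum_{h\in I}2^{h/2}e_h(F)\lesssim\sqrt{|I|+\log k}\ \|W\|_{L_2}\Bigl(\sum_{i=1}^n\|x_i\|^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Take the partitions from Lemma~\ref{lem:growth} and put $V_s:=\|F-\E_sF\|_{L_2}^2$. We first show that
for every finite set $S$ of indices,
\begin{equation}\label{eq:var}
   \sum_{s\in S}\frac{V_s}{\sigma_s^2}\lesssim(|S|+\log k)\sum_{i=1}^n\|x_i\|^2 .
\end{equation}

Fix $i$. Define $Z\in\R^k$ by $Z_j:=\langle w_j,x_i\rangle+b_{ij}$, and let $J$ and $J_s$ be the first
indices at which $Z$ and $\E_sZ$ attain their maxima. The variable $M_s:=\max_j\E_sZ_j$ is
$\cA_s$-measurable, and
\begin{equation}\label{eq:sandwich}
   (Z-\E_sZ)_{J_s}\le F_i-M_s\le(Z-\E_sZ)_J=\sum_{r\ge s}(\E_{r+1}Z-\E_rZ)_J .
\end{equation}
By \eqref{eq:subg}, the left-hand side has second moment $O(\sigma_s^2\|x_i\|^2)$.

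For each fixed $j$, we have $Z_j-\E_rZ_j=\langle w_j-\E_rw_j,x_i\rangle$. Thus \eqref{eq:subg} and
Jensen's inequality give
\[
   \E_r\exp\left(\frac{(\E_{r+1}Z_j-\E_rZ_j)^2}{C\sigma_r^2\|x_i\|^2}\right)\le2,
\]
where we ignore the trivial case $x_i=0$. In each cell of $\cA_r$, apply \eqref{eq:dv} to the joint law
of $J$ and the cell of $\cA_{r+1}$, taking for $\nu$ the product of its marginals. After averaging,
\[
   \E\bigl[(\E_{r+1}Z-\E_rZ)_J^2\bigr]\le C\sigma_r^2\|x_i\|^2(\iota_r+\log2),
   \qquad \iota_r:=\Ent(J\mid\cA_r)-\Ent(J\mid\cA_{r+1}).
\]
Now \eqref{eq:sandwich} and Cauchy--Schwarz yield
\[
   \E(F_i-\E_sF_i)^2\le\E(F_i-M_s)^2\lesssim\sigma_s^2\|x_i\|^2\sum_{r\ge s}2^{s-r}(1+\iota_r).
\]
Since $\iota_r\ge0$ and $\sum_r\iota_r\le\log k$, summing over $s\in S$ and over $i$ proves \eqref{eq:var}.

Consider $h\in I$. If $H_s\le2^{h-1}$ for every $s$, then $e_h(F)=0$. Otherwise there is an index
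$s=s(h)$ with $H_s\le2^{h-1}<H_{s+1}$, and $e_h(F)^2\le V_s$. Let $S$ be the set of these indices, so
$|S|\le|I|$. Summing a geometric series over the $h$ with a given value of $s(h)$ gives
\[
   \sum_{h\in I}2^{h/2}e_h(F)\lesssim\sum_{s\in S}\sqrt{H_{s+1}V_s}
   \le\Bigl(\sum_{s\ge0}\sigma_s^2H_{s+1}\Bigr)^{1/2}\Bigl(\sum_{s\in S}\frac{V_s}{\sigma_s^2}\Bigr)^{1/2}.
\]
Apply \eqref{eq:budget} and \eqref{eq:var}.
\end{proof}

\subsection{Exploiting the spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
By scaling, assume that $\sum_i\|x_i\|^2=1$. For $w\in(\R^d)^k$, let $f(w)\in\R^n$ be the vector of
maxima in the theorem. Let $W=W(\e)$ attain the supremum and put $F:=f(W)$. We have
$\|F-\E F\|_{L_2}\le\|f(W)-f(0)\|_{L_2}\le1$, so by Lemma~\ref{lem:dudley} it suffices to prove that
\begin{equation}\label{eq:goal}
   \sum_{h\ge0}2^{h/2}e_h(F)\lesssim\sqrt{\log k}.
\end{equation}

\paragraph{Spectral blocks.}
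Let $L:=\lceil\log_2k\rceil+L_0$, where $L_0$ is a large universal integer, and let $\Lambda:=2^L$.
Choose an eigenbasis of $\sum_ix_ix_i^*$ with eigenvalues $\nu_1\ge\nu_2\ge\cdots$, setting $\nu_r:=0$
for $r>d$. For $p\ge0$, block $p$ consists of the coordinates $r\in[\Lambda^p,\Lambda^{p+1})$.
Let $w^{(p)}$ denote the restriction of all of $w_1,\dots,w_k$ to this block, and define
\[
   \rho_p:=\|W^{(p)}\|_{L_2}^2,\qquad
   \beta_p:=\sum_{\Lambda^p\le r<\Lambda^{p+1}}\nu_r,\qquad
   \mu_p:=\nu_{\Lambda^p}.
\]
Then $\sum_p\rho_p\le1$ and $\sum_p\beta_p=1$. For $p\ge1$ we have $\Lambda^p\mu_p\le2\beta_{p-1}$, so
$\sum_p\Lambda^p\mu_p\le3$. Moreover,
\begin{equation}\label{eq:lip}
   \|f(w)-f(\tilde w)\|^2\le\sum_{i,j}\langle w_j-\tilde w_j,x_i\rangle^2
   \le\sum_p\mu_p\|w^{(p)}-\tilde w^{(p)}\|^2 .
\end{equation}

\paragraph{One window of scales.}
Fix $t\ge0$ and let $I_t:=\{tL,\dots,(t+1)L-1\}$. Form $\tilde W$ from $W$ by deleting the blocks $p>t$,
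keeping the blocks $t-2\le p\le t$, and rounding the blocks $p\le t-3$ as follows.

If $\rho_p>0$ and $W^{(p)}$ has $d_p\le k\Lambda^{p+1}$ coordinates, round each of them toward zero to a
multiple of $\Lambda^{p-t}\sqrt{\rho_p/d_p}$. The error has norm at most $\Lambda^{p-t}\sqrt{\rho_p}$.
An integer random variable $N$ has entropy $O(\log(2+\E N^2))$. By subadditivity and concavity, the
rounded block therefore has entropy $O(d_p(t-p)\log\Lambda)$. The partition $\cA_0$ generated by all the
rounded blocks satisfies
\[
   \Ent(\cA_0)\lesssim\sum_{p\le t-3}k\Lambda^{p+1}(t-p)\log\Lambda\lesssim k\Lambda^{t-2}\log\Lambda .
\]
If $L_0$ is large enough, then $\Ent(\cA_0)\le\Lambda^t/2\le2^{h-1}$ for all $h\in I_t$.

We can now apply Lemma~\ref{lem:window} to $f(\tilde W)$. The rounded blocks are absorbed into the
offsets, and $W$ and the $x_i$ are restricted to the kept blocks. With the convention
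$\rho_p=\beta_p=0$ for $p<0$, the lemma and \eqref{eq:lip} give
\begin{align*}
   \sum_{h\in I_t}2^{h/2}e_h(F)\lesssim{}&
   \sqrt{\log k}\,\Bigl(\sum_{p=t-2}^t\rho_p\Bigr)^{1/2}\Bigl(\sum_{p=t-2}^t\beta_p\Bigr)^{1/2}\\
   &+\Lambda^{(t+1)/2}\Bigl(\sum_{p\le t-3}\Lambda^{p-t}\sqrt{\mu_p\rho_p}+\sum_{p>t}\sqrt{\mu_p\rho_p}\Bigr).
\end{align*}

\paragraph{Summing the windows.}
By Cauchy--Schwarz, the first terms sum over $t$ to at most $3\sqrt{\log k}$. In the second terms,
the total coefficient of $\sqrt{\mu_p\rho_p}$ is a sum of two geometric series and is $O(\Lambda^{p/2})$.
Finally, $\sum_p\sqrt{\Lambda^p\mu_p\rho_p}\le\sqrt3$, which proves \eqref{eq:goal}.
\end{proof}

\section{Learning $k$-means}

\subsection{Sampling}

The upper bounds in Theorem~\ref{thm:main} follow quickly. Write
\[
   \min_j\|x-c_j\|^2=\|x\|^2-g_c(x),\qquad
   g_c(x):=\max_j\bigl\langle(2c_j,-\|c_j\|^2),(x,1)\bigr\rangle .
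\]
The term $\|x\|^2$ contributes at most $n^{-1/2}$ to $\cU(k,n)$. The class $\{g_c\}$ contains $0$, so
symmetrizing the upper and lower deviations separately gives
\[
   \cU(k,n)\le\frac1{\sqrt n}+\frac4n\sup_{x_1,\dots,x_n\in B}\E\sup_{c\in B^k}\sum_{i=1}^n\e_ig_c(x_i).
\]
The vectors $w_j:=(2c_j,-\|c_j\|^2)$ satisfy $\sum_j\|w_j\|^2\le5k$, and they may be projected onto the
span of the $(x_i,1)$. Theorem~\ref{thm:max} now gives $\cU(k,n)\lesssim\sqrt{k\log k/n}$. Trivially,
$\cU(k,n)\le4$.

For the lower bound we use Assouad's method. Let $P_0$ be uniform on a finite set $X\subseteq B$, and
fix disjoint pairs $(z,z')$ of points of $X$, indexed by $z\in X_+\subseteq X$. For
$\xi\in\{-1,1\}^{X_+}$ and $0<\delta\le1/2$, obtain $P_\xi$ from $P_0$ by multiplying the mass of each $z\in X_+$
by $1+\delta\xi_z$ and the mass of $z'$ by $1-\delta\xi_z$. Then
\begin{equation}\label{eq:linear}
   R_{P_\xi}(c)=R_{P_0}(c)+\frac{\delta}{|X|}\sum_{z\in X_+}\xi_z\bigl(d_c(z)-d_c(z')\bigr),
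   \qquad d_c(x):=\min_j\|x-c_j\|^2\in[0,4].
\end{equation}
In particular, $R^*_{P_\xi}\le R^*_{P_0}+2\delta$ always holds.

\begin{lemma}\label{lem:assouad}
Suppose that for some $\eta>0$ and all $0<\delta\le1/2$, a uniformly random $\xi$ satisfies
\begin{equation}\label{eq:kink}
   \E R^*_{P_\xi}\le R^*_{P_0}-\eta\delta .
\end{equation}
Then $\cE(k,n)\gtrsim_\eta\min\{1,\sqrt{|X|/n}\}$.
\end{lemma}

\begin{proof}
Draw $\xi$ uniformly and then draw the samples from $P_\xi$. If $\tilde\xi$ differs from $\xi$ in one coordinate, then
\[
   \mathrm{KL}(P_\xi\,\|\,P_{\tilde\xi})=\frac{2\delta}{|X|}\log\frac{1+\delta}{1-\delta}\le\frac{8\delta^2}{|X|}.
\]
The quantity $\E|\E[\xi_z\mid x_1,\dots,x_n]|$ is the total variation distance between the laws of the
sample given $\xi_z=1$ and given $\xi_z=-1$. By convexity and Pinsker's inequality, it is at most
$2\delta\sqrt{n/|X|}$. Thus \eqref{eq:linear} shows that every estimator has
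\[
   \E R_{P_\xi}(\hat c)\ge R^*_{P_0}-4\delta^2\sqrt{n/|X|}.
\]
For $\delta:=\min\{1/2,(\eta/8)\sqrt{|X|/n}\}$, its average excess cost is at least $\eta\delta/2$.
\end{proof}

This already handles bounded $k\ge2$. Let $X$ consist of $k+1$ orthonormal vectors, and use a single
pair. Merging any two points is optimal for $P_0$. Merging the lighter member of the pair with a
third point verifies \eqref{eq:kink} with $\eta=1/(2k+2)$.

To prove Theorem~\ref{thm:main}, it therefore remains to find, for all large $k$, a set with
$|X|\asymp k\log k$ that satisfies \eqref{eq:kink} with a universal constant $\eta$.

\subsection{Choosing the points}

The construction rests on two lemmas, which are proved in the following subsections. A hypergraph is
\emph{linear} if any two of its edges share at most one vertex. We refer to the edges as \emph{lines}.

\begin{lemma}\label{lem:packing}
Fix $C>0$ and let $m$ be sufficiently large. Consider a linear, $m$-uniform, $\Delta$-regular hypergraph
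on $N\le e^{Cm}$ vertices, with $\Delta\ge2^{100m}$. If $S$ is a uniformly random set of vertices, then the
maximum number of disjoint lines contained in $S$ has expectation at least $N/(10m)$.
\end{lemma}

For words $y,y'\in\F_q^D$, let $\agr(y,y')$ be the number of positions in which they agree. Given $m$, call
distinct words \emph{adjacent} if $\agr(y,y')>D/2-200m$. Put $\theta:=D/2-2m$, and define
\[
   \Phi(S):=\frac1{|S|}\sum_{y\ne y'\in S}\bigl(\agr(y,y')-\theta\bigr).
\]

\begin{lemma}\label{lem:code}
There are a prime power $q$ and an even integer $C_0\ge400$ such that the following holds whenever $m$ is a sufficiently
large power of $q$ and $D:=C_0m$. There exist a set $Y\subseteq\F_q^D$, a family of lines in $Y$, and a number
$\lambda\in[m^2,4m^2]$ such that:
\begin{enumerate}
\item[(a)] Distinct $y,y'\in Y$ satisfy $\agr(y,y')\le\theta+4m$.
\item[(b)] The lines form a linear, $m$-uniform, $\Delta$-regular hypergraph with $\Delta\ge2^{100m}$.
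\item[(c)] Every line $\ell$ has $\Phi(\ell)=\lambda$.
\item[(d)] If $S\subseteq Y$ has $|S|\ge m/8$, and any two distinct words of $S$ have at least
$\frac34|S|$ common neighbors in $S$, then $\Phi(S)\le\lambda$.
\end{enumerate}
\end{lemma}

Let $k$ be large, and let $m$ be the largest power of $q$ with $q^{C_0m}\le\sqrt k$. Then $m\asymp\log k$
and $N:=|Y|\le\sqrt k$. Set
\[
   M:=\lfloor0.96k/N\rfloor,\qquad k_0:=MN,\qquad k_1:=k-k_0\in[0.04k,0.05k].
\]
For $(i,y,s)\in[M]\times Y\times[m]$, define an \emph{ordinary point} and an \emph{anchor} by
\[
   z_{iys}:=\sqrt\theta\,u_{iy}+\sum_{p=1}^Dv_{i,s,p,y_p},
   \qquad
   z'_{iys}:=\sqrt\theta\,u_{iy}+\sqrt D\,v'_{iys},
\]
where the vectors $u,v,v'$, over all their indices, form one orthonormal system. Let $X$ be the set of
these $2mk_0\asymp k\log k$ points. Each has squared norm $\theta+D$, and we rescale only at the end.

A \emph{group} consists of the $2m$ points with a given $(i,y)$. A \emph{sheet} consists of the $N$ ordinary
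points with a given $(i,s)$. We identify each sheet with $Y$, together with its lines and adjacencies.
The inner product of two distinct points is $\theta$ within a group, $\agr(y,y')$ within a sheet, and $0$
otherwise. We may therefore extend $\Phi$ to nonempty $S\subseteq X$ by
$\Phi(S):=|S|^{-1}\sum_{x\ne x'\in S}(\langle x,x'\rangle-\theta)$. Expanding about the centroid gives
\begin{equation}\label{eq:cost}
   \min_c\sum_{x\in S}\|x-c\|^2=D(|S|-1)-\Phi(S).
\end{equation}

\begin{lemma}\label{lem:dual}
Let $\alpha(S)$ be the number of anchors in $S$. Every nonempty $S\subseteq X$ satisfies
\[
   \Psi(S):=\Phi(S)+\frac\lambda m\,\alpha(S)\le\lambda .
\]
\end{lemma}

\begin{proof}
Let $S$ maximize $\Psi$. By (c) and (a), we have $m^2\le\lambda\le\Psi(S)\le8m|S|$, so $|S|\ge m/8$.

Put $\pi_x:=\theta$ for ordinary points and $\pi_x:=\theta-\lambda/m\ge\theta-4m$ for anchors. By \eqref{eq:cost},
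\[
   \Psi(S)+D=\max_c\sum_{x\in S}\bigl(2\langle c,x\rangle-\|c\|^2-\pi_x\bigr),
\]
and the maximum is attained at the centroid $c$ of $S$. No summand is negative there, since deleting
the corresponding point would increase $\Psi$. Averaging the summands gives $\|c\|^2\ge\theta-4m$, and it follows that
$\langle c,x\rangle\ge\theta-4m$ for every $x\in S$.

Say that $x'$ is a \emph{partner} of $x$ if it is adjacent to $x$ or belongs to the group of $x$.
Otherwise $\langle x,x'\rangle\le\theta-198m$. If a fraction $\beta$ of the points of $S$ are not partners of $x\in S$, then
\[
   \theta-4m\le\langle c,x\rangle\le\theta+\frac D{|S|}+4m-198\beta m .
\]
For large $m$ we have $D/|S|\le8C_0\le m$, and hence $\beta\le1/22$.

Suppose that $x,x'\in S$ lie in different groups. They have at least $\frac{10}{11}|S|$ common partners in $S$.
A group meets a sheet in at most one point, so all but two of these partners are adjacent to both $x$ and
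$x'$. Thus $x$ and $x'$ have at least $\frac34|S|$ common neighbors in $S$. In particular, they lie in a
sheet that contains more than half of $S$.

If $S$ is not contained in one group, then every point of $S$ belongs to such a pair. So $S$ lies in a single
sheet, $\alpha(S)=0$, and (d) gives $\Psi(S)\le\lambda$. If $S$ is contained in one group, then $\Phi(S)=0$ and
$\alpha(S)\le m$.
\end{proof}

\paragraph{The optimal clusterings.}
The optimal total cost of $X$ is the minimum, over partitions into $k$ nonempty sets, of the sum of \eqref{eq:cost}.
There are $mk_0$ anchors, so Lemma~\ref{lem:dual} shows that every such partition has
$\sum_S\Phi(S)\le\lambda(k-k_0)=\lambda k_1$.

Now take \emph{any} $k_1$ disjoint lines from the sheets, along with what remains of each of the $k_0$ groups.
This partition has $\sum_S\Phi(S)=\lambda k_1$, and is therefore optimal. Its centroids $c$ minimize
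$R_{P_0}$, and by optimality each point is assigned to a nearest centroid.

The cluster of an anchor consists of $r\ge m$ points of one group. These form a regular simplex, so
$d_c(z')=D-D/r\ge D-D/m$. For each chosen line $\ell$, \eqref{eq:cost} then gives
\begin{equation}\label{eq:margin}
   \sum_{z\in\ell}\bigl(d_c(z)-d_c(z')\bigr)\le D(m-1)-\lambda-m(D-D/m)=-\lambda .
\end{equation}

\paragraph{Perturbing the masses.}
Pair each $z_{iys}$ with $z'_{iys}$, and let $X_+$ be the set of ordinary points. For a uniformly random $\xi$, consider
the maximum number of disjoint lines on which $\xi\equiv1$. This is a sum of $Mm$ independent variables,
one for each sheet, with values in $[0,N/m]$. By Lemma~\ref{lem:packing} its mean is at least $k_0/10\ge0.095k$, and its
variance is at most $MN^2\le k^{3/2}$. It is therefore at least $k_1$ with probability $1-O(k^{-1/2})$.

Rescale $X$ by $(\theta+D)^{-1/2}$, so that $X\subseteq B$. On the event above, \eqref{eq:linear} and \eqref{eq:margin} yield
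\[
   R^*_{P_\xi}\le R^*_{P_0}-\frac{\delta k_1\lambda}{2mk_0(\theta+D)}\le R^*_{P_0}-\frac\delta{100C_0}.
\]
Off this event, $R^*_{P_\xi}\le R^*_{P_0}+2\delta$. So \eqref{eq:kink} holds with $\eta=1/(200C_0)$ for large $k$.
Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:assouad}, once Lemmas~\ref{lem:packing} and~\ref{lem:code} are established.

\subsection{Packing lines}

Lemma~\ref{lem:packing} is of a kind usually proved with the R\"odl nibble. We give a direct argument,
modeled on the martingale rounding of graph matchings in \cite{BSVW24}. We use Freedman's inequality \cite{Fre75}:
if a martingale has increments bounded by $\kappa$ and total conditional variance at most $V$, then it ever
falls $t$ below its initial value with probability at most $\exp(-t^2/(2V+2\kappa t/3))$.

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
Give weight $2^m/(8\Delta)$ to each line contained in $S$, and weight $0$ to the others. The expected total
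weight is $N/(8m)$. Conditioned on $v\in S$, the number of lines through $v$ that lie in $S$ is binomial with parameters
$\Delta$ and $2^{1-m}$, by linearity. Their total weight has mean $1/4$, and by the Chernoff bound it exceeds
$1/2$ with probability at most $\exp(-2^m)$. If this happens for some $v$, abort.

Otherwise, process the lines in a fixed order. When a line of current weight $p$ is processed, select it
with probability $p$. If it is selected, set to $0$ the weights of all unprocessed lines that meet it.
If it is not selected, divide those weights by $1-p$. The selected lines are disjoint and lie in $S$, and the
weight of each line is a martingale until that line is processed.

For a vertex $v$ that is not yet covered, let $r_v$ be the total weight of the unprocessed lines through $v$.
Let $g_v$ be the product of the factors $1-p$ over the processed lines through $v$, and put
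\[
   Q_v:=g_v(1-r_v).
\]
When $v$ is covered, freeze $Q_v$ at its previous value. Initially $Q_v\ge1/2$. Abort as soon as some $Q_v<1/4$.

Before an abort, every uncovered vertex has $g_v\ge1/4$. By linearity, an unprocessed line $\ell$ of nonzero
weight has had its weight divided by exactly $\prod_{v\in\ell}g_v$. So all weights are at most
$\bar p:=8^m/\Delta\le1/2$, and the process is well defined. At the moment of an abort, all weights are at most $2\bar p\le1$.

Processing a line through $v$ leaves $Q_v$ unchanged. Indeed, if the line is not selected, then the new value is
\[
   g_v(1-p)\left(1-\frac{r_v-p}{1-p}\right)=g_v(1-r_v).
\]
A line that avoids $v$ meets at most $m$ lines through $v$. Processing it changes $Q_v$ by an amount that has
conditional mean zero, absolute value at most $m\bar p$, and conditional variance at most $2m^2\bar p^3$.
At most $m\Delta^2$ lines can affect $Q_v$, so the total conditional variance is at most $2m^3\,2^{9m}/\Delta$.
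By Freedman's inequality, $Q_v$ falls below $1/4$ with probability at most $\exp(-2^m)$.

The overall probability of an abort is thus at most $2N\exp(-2^m)$. By optional stopping, the probability of
selecting a given line is at least its expected initial weight minus the probability of an abort. There are
at most $N^2$ lines, so the expected number selected is at least
$N/(8m)-2N^3\exp(-2^m)\ge N/(10m)$.
\end{proof}

\subsection{Codes with many tight lines}

We now prove Lemma~\ref{lem:code}. The following is due to Garcia and Stichtenoth \cite{GS96}.

\begin{theorem}\label{thm:gs}
If $q$ is the square of a prime power and $m$ is a positive power of $\sqrt q$, then there is a function field
with full constant field $\F_q$, genus at most $m$, and at least $(\sqrt q-1)m$ rational places.
\end{theorem}

Fix $q$ to be a sufficiently large power of $4$. Let $m$ be a large power of $q$, and let $K$ be the field from
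Theorem~\ref{thm:gs}, of genus $g\le m$. For a divisor $G$, write
$L(G):=\{f\in K^*:\dv f+G\ge0\}\cup\{0\}$. We use these standard facts; see \cite{Sti09}.
\begin{enumerate}
\item[(i)] If $\deg G\ge0$, then $\deg G+1-g\le\dim L(G)\le\deg G+1$. Subtracting a rational place from $G$ lowers
the dimension by at most one.
\item[(ii)] Outside the support of $G$, a nonzero element of $L(G)$ has at most $\deg G$ zeros. A nonzero function is
determined by its divisor up to a scalar.
\item[(iii)] There are at most $(1+\sqrt q)^{2g}\le q^{2m}$ divisor classes of each degree. In particular, there
are at most $q^{2m+j+1}$ effective divisors of degree $j$.
\item[(iv)] Every divisor class has a representative whose support avoids any given finite set of places.
\end{enumerate}

Fix a rational place $Q$, and define
\[
   b:=10^5m,\qquad D:=4b\log_2q,\qquad a:=D/2 .
\]
Thus $C_0=4\cdot10^5\log_2q$. We identify a set of places with the divisor that is their sum.

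\begin{lemma}\label{lem:places}
There is a set $\cP$ of $D$ rational places, not containing $Q$, for which the following configuration does not exist
for any integer $s\in[b/2,D]$: pairwise disjoint sets $A_1,A_2,A_3\subseteq\cP$ of size $\lceil0.99s\rceil$, effective
divisors $E_1,E_2$ of degree $s-\lceil0.99s\rceil$, and a function $u\in K\setminus\{0,1\}$ such that
\[
   \dv u=(A_1+E_1)-(A_2+E_2)\qquad\text{and}\qquad u=1\text{ on }A_3 .
\]
\end{lemma}

\begin{proof}
Sample $D$ rational places other than $Q$, uniformly and without replacement. For large $q$, at least
$q^{1/3}D$ places remain available at every step.

Fix $s$. Since $D/s\le8\log_2q$, there are at most $(25\log_2q)^{3s}$ ways to choose the positions of
$A_1,A_2,A_3$ in the sample. Fix these positions and reveal $A_1$ and $A_2$. By (ii) and (iii), the number of
candidates for $u$ is at most
\[
   q\cdot q^{2(2m+s/100+1)}\le q^{s/40}.
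\]
For each candidate, $u-1$ is nonzero and has a pole divisor of degree at most $s$, so it has at most $D$ zeros.
The probability that all the places of $A_3$ are among them is at most $q^{-0.33s}$. A union bound
shows that a configuration exists with probability at most
\[
   \sum_{s\ge1}\bigl((25\log_2q)^3q^{-0.3}\bigr)^s<1 .\qedhere
\]
\end{proof}

\paragraph{The directions.}
By (iii), some divisor class contains at least $\binom Daq^{-2m}$ of the $a$-element subsets of $\cP$. Choose
a representative $G$ of this class whose support avoids $\cP\cup\{Q\}$. For each such subset $Z$, choose $f\in L(G)$
with $\dv f=Z-G$. These functions are distinct, and each has exactly $a$ zeros in $\cP$ and neither a zero nor
a pole at $Q$.

The subspace $L(G-bQ)$ has at most $q^b=2^{D/4}$ cosets in $L(G)$. Hence one coset contains a set $\cF$ of our functions with
\[
   |\cF|\ge\binom D{D/2}q^{-2m}2^{-D/4}\ge2^{D/2}\ge2^{100m}.
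\]
Fix some $f_0\in\cF$.

\paragraph{The code.}
By (i), there is a subspace $T\subseteq L(2mQ)$ with $1\in T$ and $|T|=m$. Let $\tau\le2m$ be the largest pole order
at $Q$ of an element of $T$, and define
\[
   Y_0:=L\bigl(G-(b-\tau)Q\bigr),\qquad Y:=f_0T\oplus Y_0\subseteq L(G+\tau Q).
\]
The sum is direct because every element of $Y_0$ vanishes at $Q$, and no nonzero element of $f_0T$ does.
For $y\in Y$, let $t(y)\in T$ be determined by $y-f_0t(y)\in Y_0$. The map $t$ is linear.

Let $\zeta(y)$ be the number of places of $\cP$ at which $y$ vanishes. Every nonzero $y\in Y$ has $\zeta(y)\le a+\tau<D$.
Evaluation on $\cP$ therefore identifies $Y$ with a subspace of $\F_q^D$, and $\agr(y,y')=\zeta(y-y')$. This proves (a),
since $a+\tau\le\theta+4m$. A nonzero $y\in Y_0$ has $\zeta(y)\le a-b+\tau$, so adjacent words have different values of $t$.

\paragraph{The lines.}
For $f\in\cF$ and $x\in T$, we have $(f-f_0)x\in Y_0$. Hence $fx\in Y$ and $t(fx)=x$. It follows that the
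subspaces $fT$, for $f\in\cF$, meet pairwise only in $0$. Take their cosets in $Y$ as the lines. This proves (b), with $\Delta=|\cF|$.

For $Z\subseteq\cP$ and $x\in T$, let $\zeta_Z(x)$ count the zeros of $x$ in $\cP\setminus Z$. Since $1\in T$, evaluation
at each place of $\cP$ is a nonzero linear functional on $T$. So whenever $|Z|=a$,
\begin{equation}\label{eq:lambda}
   \sum_{x\in T\setminus\{0\}}\bigl(2m+\zeta_Z(x)\bigr)=2m(m-1)+(D-a)\Bigl(\frac mq-1\Bigr)=:\lambda .
\end{equation}
If $Z$ is the zero set of $f\in\cF$ in $\cP$, then $\zeta(fx)-\theta=2m+\zeta_Z(x)$. This proves (c). Clearly
$\lambda\ge m^2$, and (a) and (c) give $\lambda\le4m^2$.

\medskip

For the last property, we regard each $y\in Y$ as the point $(t(y),y)$ of the affine plane $K^2$.

\begin{lemma}\label{lem:triangle}
Any three pairwise adjacent words of $Y$ are collinear in $K^2$.
\end{lemma}

\begin{proof}
After a translation, the words are $0,y_1,y_2$. Put $y_3:=y_1-y_2$ and $t_i:=t(y_i)$. If the words are not collinear, then
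\[
   0\ne y_1t_2-y_2t_1=(y_1-f_0t_1)t_2-(y_2-f_0t_2)t_1\in L\bigl(G-(b-2\tau)Q\bigr).
\]
The set $Z$ of common zeros of $y_1$ and $y_2$ in $\cP$ therefore has $|Z|\le a-b+2\tau$. Thus
$s:=a+\tau-|Z|$ lies in $[b/2,D]$.

The zero sets of $y_1,y_2,y_3$ in $\cP\setminus Z$ are pairwise disjoint. By adjacency, each has size greater than
$a-200m-|Z|\ge s-202m\ge0.99s$. Choose subsets $A_1,A_2,A_3$ of these three sets, each of size $\lceil0.99s\rceil$.
Since $y_i\in L(G+\tau Q)$, we can write
\[
   \dv y_i+G+\tau Q=Z+A_i+E_i,
\]
where $E_i$ is effective of degree $s-\lceil0.99s\rceil$. The function $u:=y_1/y_2$ is neither $0$ nor $1$, has divisor
$(A_1+E_1)-(A_2+E_2)$, and equals $1$ on $A_3$. This contradicts Lemma~\ref{lem:places}.
\end{proof}

Finally, let $S$ be as in (d). By Lemma~\ref{lem:triangle}, the affine line of $K^2$ through an adjacent pair in $S$
contains at least $\frac34|S|$ points of $S$. Any two such lines share at least $|S|/2\ge2$ points, so they coincide.
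Every word of $S$ has a neighbor in $S$, so $S$ lies on a single affine line, along which $t$ is not constant. Therefore
\[
   S=y_0+fT'
\]
for some $y_0\in S$, some $f\in K^*$, and some $T'\subseteq T$ with $|T'|=|S|$.

Since $|T'|\ge m/8>m/q$, the set $T'$ spans $T$, and so $fT\subseteq Y\subseteq L(G+\tau Q)$. The space $T$ contains
$1$ as well as a function with a pole of order $\tau$ at $Q$. This forces $f\in L(G)$. The zeros of $f$ in $\cP$ are
thus contained in some $Z\subseteq\cP$ with $|Z|=a$, and \eqref{eq:lambda} gives
\[
   \Phi(S)\le\frac1{|T'|}\sum_{x\ne x'\in T'}\bigl(2m+\zeta_Z(x-x')\bigr)
   \le\sum_{x\in T\setminus\{0\}}\bigl(2m+\zeta_Z(x)\bigr)=\lambda .
\]
This is (d). Lemma~\ref{lem:code} is proved, and with it Theorem~\ref{thm:main}.

\end{document}
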